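\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\begin{document}

\title[Singular self-similar solutions]
{A short proof of the existence and asymptotics of singular self-similar solutions for the semilinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Naito's theorem on the equation $\partial_t w = \Delta w + w^p$ with $N/(N-2) \leq p < (N+2)/(N-2)$: there is a continuum of singular positive radial forward self-similar solutions, and all of them have the same explicit behavior at the origin. One energy and one convexity argument cover the whole range, including $p = N/(N-2)$. We also treat $p = (N+2)/(N-2)$. For this exponent we show that the lower bound stated by Naito for all singular profiles is true if $N \leq 6$ and false if $N \geq 7$.
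\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the equation
\begin{equation}
	\partial_t w = \Delta w + w^p, \quad x \in \R^N, \ t > 0,
	\label{heat}
\end{equation}
for $N \geq 3$ and $N/(N-2) \leq p \leq (N+2)/(N-2)$. Its radial forward self-similar solutions are the functions $w(x,t) = t^{-1/(p-1)}u(|x|/\sqrt{t})$ whose profile $u$ solves the equation of Haraux and Weissler \cite{HaWe},
\begin{equation}
	u'' + \left(\frac{N-1}{r} + \frac{r}{2}\right)u' + \frac{1}{p-1}u + u^p = 0
	\quad \mbox{for} \ r > 0.
	\label{ode}
\end{equation}
A positive solution $u \in C^2(0,\infty)$ of \eqref{ode} is called \emph{singular} if $u(r) \to \infty$ as $r \to 0$. Put
$$
	m = \frac{2}{p-1} \quad \mbox{and} \quad L = \{m(N-2-m)\}^{1/(p-1)}.
$$
If $p = N/(N-2)$, then $L = 0$. Otherwise $L > 0$, and $U_L(r) = Lr^{-m}$ is a singular positive solution.

Quittner \cite{Qui} proved that $U_L$ is the only singular positive solution when $p > (N+2)/(N-2)$. Sato \cite{Sat} found a continuum of them in a part of the range $N/(N-2) < p < (N+2)/(N-2)$. Singular profiles in the whole of that range were studied by Cazenave, Dickstein, Naumkin and Weissler \cite{CDNW}, who constructed sign-changing ones. For isolated singularities of backward profiles, see Xu and Yang \cite{XuYa}. Our main purpose is to give a simple proof of the following theorem of Naito \cite[Theorem 1.1]{Nai}.

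\begin{theorem}
\label{thm1}
For $N/(N-2) \leq p < (N+2)/(N-2)$, there is a continuum of singular positive solutions of \eqref{ode}. Every singular positive solution $u$ satisfies
\begin{equation}
	\lim_{r \to 0}r^{2/(p-1)}u(r) = L
	\label{power}
\end{equation}
if $p > N/(N-2)$, and
\begin{equation}
	\lim_{r \to 0}r^{N-2}(-\log r)^{(N-2)/2}u(r) = \left(\frac{(N-2)^2}{2}\right)^{(N-2)/2}
	\label{logar}
\end{equation}
if $p = N/(N-2)$.
\end{theorem}

\begin{remark}
(i) In \cite{Nai}, positivity is proved by different arguments on the two sides of the shooting radius. The exponent $p = N/(N-2)$ is then treated afresh, with a contraction mapping, a logarithmically weighted unknown, a second energy and a second removability lemma. Here we shoot from the radius at which the damping in the Emden--Fowler equation changes sign. The energy has its global maximum there, and this makes a weighted multiple of $u$ convex in $\log r$ on the whole line. Positivity and singularity follow together, for all $p$ in the theorem. The same weighted function determines the behavior at the origin when $r^mu \to 0$, and the logarithm in \eqref{logar} comes out of one integration.

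(ii) The tools are classical. The Emden--Fowler variables and the energy are also used in \cite{Nai, Qui}. The proof of Lemma \ref{lem1} is the standard energy argument, as in \cite{SeZo, Qui}. The first step of Lemma \ref{lem2} is a special case of the Poincar\'e--Perron theorem, which we prove directly. For the Lane--Emden equation, \eqref{logar} is due to Aviles \cite{Avi}, and the use of the flux to find such logarithmic limits appears, for example, in \cite{MaZa}. None of these results is assumed below.
\end{remark}

To describe the case $p = (N+2)/(N-2)$, set
\begin{equation}
	\Phi(v) = -\frac{L^{p-1}}{2}v^2 + \frac{|v|^{p+1}}{p+1}
	\quad \mbox{and} \quad
	A_0 = \left(\frac{p+1}{2}\right)^{1/(p-1)}L.
	\label{Phi}
\end{equation}
For every $p$ in our range, $\Phi$ is even, strictly decreasing on $[0,L]$ and strictly increasing on $[L,\infty)$, and $\Phi(0) = \Phi(A_0) = 0$.

\begin{theorem}
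\label{thm2}
Let $p = (N+2)/(N-2)$. For a singular positive solution $u$ of \eqref{ode}, write
$$
	\gamma_1 = \liminf_{r \to 0}r^{m}u(r)
	\quad \mbox{and} \quad
	\gamma_2 = \limsup_{r \to 0}r^{m}u(r).
$$
\begin{itemize}
\item[{\rm (i)}] There is a continuum of singular positive solutions with
\begin{equation}
	\gamma_1 > 0 \quad \mbox{and} \quad \gamma_2 < A_0.
	\label{strict}
\end{equation}
\item[{\rm (ii)}] Every singular positive solution satisfies $0 \leq \gamma_1 \leq L \leq \gamma_2 \leq A_0$ and $\Phi(\gamma_1) = \Phi(\gamma_2)$. If $\gamma_1 = \gamma_2$, then $u \equiv U_L$.
\item[{\rm (iii)}] If $N \leq 6$, every singular positive solution satisfies \eqref{strict}. If $N \geq 7$, there is one with $\gamma_1 = 0$ and $\gamma_2 = A_0$.
\end{itemize}
\end{theorem}

\begin{remark}
(i) Theorem \ref{thm2} contains all the assertions of \cite[Theorem 1.2]{Nai} except one: there \eqref{strict} is claimed for every singular positive solution in every dimension. By (iii), that claim fails for $N \geq 7$. The discrepancy comes from the term $\frac12e^{-2t}$ in \cite[(2.3)]{Nai}, which should have a plus sign; see \eqref{EF} below.

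(ii) Singular solutions with $\gamma_1 = 0$ were found by Chen and Lin \cite{ChLi} for the scalar curvature equation, when the coefficient is flat to an order less than $(N-2)/2$; see also \cite{CRV}. We borrow from these works the idea of obtaining them as limits of concentrating solutions. The perturbation in \eqref{ode} has order $2$, which accounts for the condition $N \geq 7$.
\end{remark}

Section 2 contains the two changes of variables that we use. We construct the singular solutions in Section 3 and finish the proof of Theorem \ref{thm1} in Section 4. Section 5, which is not needed for Theorem \ref{thm1}, is devoted to Theorem \ref{thm2}.

\section{Transformations of the equation}

Throughout, $s = \log r$, and a dot denotes $d/ds$. For $v(s) = r^mu(r)$, equation \eqref{ode} becomes
\begin{equation}
	\ddot v + a(s)\dot v + \Phi'(v) = 0,
	\quad \mbox{where} \quad a(s) = N-2-2m + \frac{r^2}{2}.
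	\label{EF}
\end{equation}
The last term of $a$ comes from the identity $r^{m+2}(\frac r2u' + \frac m2u) = \frac{r^2}{2}\dot v$. We consider \eqref{EF} for real-valued $v$; its positive solutions correspond to those of \eqref{ode}. The energy satisfies
\begin{equation}
	E = \frac12\dot v^2 + \Phi(v) \geq \Phi(L), \qquad \dot E = -a\dot v^2.
	\label{energy}
\end{equation}

We remove the damping by Liouville's substitution
\begin{equation}
	y = r^{(N-2)/2-m}e^{r^2/8}v = r^{(N-2)/2}e^{r^2/8}u.
	\label{defy}
\end{equation}
The factor in front of $v$ has logarithmic derivative $a/2$ with respect to $s$, and $\dot a = r^2$. Hence
\begin{equation}
	\ddot y = \left(q(s) + L^{p-1} - |v|^{p-1}\right)y,
	\quad \mbox{where} \quad q(s) = \frac{a(s)^2}{4} + \frac{r^2}{2} > 0.
	\label{Liou}
\end{equation}
Note that $q(s) + L^{p-1} \to (N-2)^2/4$ as $s \to -\infty$.

If $p < (N+2)/(N-2)$, then $N-2-2m < 0$. Thus $a$ changes sign exactly once, from negative to positive, at a point that we call $s_0$. By \eqref{energy}, a solution defined at $s_0$ satisfies
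\begin{equation}
	E(s) \leq E(s_0) \quad \mbox{on both sides of} \ s_0.
	\label{max}
\end{equation}
In particular, $v$ and $\dot v$ are bounded, and the solution exists on all of $\R$.

\section{Existence of a continuum of singular solutions}

Let $N/(N-2) \leq p < (N+2)/(N-2)$. The positive function $q$ has a positive limit at $-\infty$ and tends to $\infty$ at $+\infty$. Therefore $\kappa = \inf_{\R}q$ is positive.

\begin{proposition}
\label{prp1}
Let $L < \alpha < (L^{p-1}+\kappa)^{1/(p-1)}$, and let $v$ solve \eqref{EF} with $v(s_0) = \alpha$ and $\dot v(s_0) = 0$. Then $u = r^{-m}v$ is a singular positive solution of \eqref{ode}.
\end{proposition}

\begin{proof}
By \eqref{max} we have $\Phi(v) \leq \Phi(\alpha)$ on $\R$. Since $\alpha > L$, this gives $|v| \leq \alpha$. So the coefficient of $y$ in \eqref{Liou} is positive, and $y$ is convex on the largest interval $I \ni s_0$ on which $y > 0$. From $a(s_0) = \dot v(s_0) = 0$ we get $\dot y(s_0) = 0$. Hence $y \geq y(s_0) > 0$ on $I$, which forces $I = \R$. In terms of $u$,
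$$
	u(r) \geq y(s_0)\,r^{-(N-2)/2}e^{-r^2/8} \quad \mbox{for all} \ r > 0.
$$
Thus $u$ is positive and singular.
\end{proof}

\section{Behavior near the origin: Proof of Theorem \ref{thm1}}

In this section all limits are taken as $s \to -\infty$, that is, as $r \to 0$, and $f \sim g$ means $f/g \to 1$. We often use the fact that, if the derivative of a bounded function has a limit at $-\infty$, then this limit is zero.

\begin{lemma}
\label{lem1}
Let $N/(N-2) \leq p < (N+2)/(N-2)$, and let $u$ be a positive solution of \eqref{ode}. Then $v \to 0$ or $v \to L$.
\end{lemma}

\begin{proof}
By \eqref{max} and \eqref{EF}, the functions $v$, $\dot v$ and $\ddot v$ are bounded on $(-\infty,s_0]$. On this interval $E$ is monotone and bounded, so $E$ converges and $a\dot v^2$ is integrable. Since $a$ has a nonzero limit, $\dot v^2$ is integrable there. It is also Lipschitz continuous, and so $\dot v \to 0$.

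It follows that $\Phi(v) = E - \dot v^2/2$ converges. Then $\Phi$ is constant on the interval $[\liminf v, \limsup v]$, which must therefore be a single point $\gamma \geq 0$. Now \eqref{EF} gives $\ddot v \to -\Phi'(\gamma)$. Hence $\Phi'(\gamma) = 0$, that is, $\gamma \in \{0, L\}$.
\end{proof}

\begin{lemma}
\label{lem2}
Let $N/(N-2) \leq p \leq (N+2)/(N-2)$, and let $u$ be a singular positive solution of \eqref{ode} with $v \to 0$. Then $p = N/(N-2)$, and \eqref{logar} holds.
\end{lemma}

\begin{proof}
By \eqref{Liou} we have $\ddot y/y \to (N-2)^2/4$. So, near $-\infty$, the function $y$ is strictly convex and $\dot y \neq 0$. Either $y \to \infty$, or $y$ has a finite limit. In the latter case the monotone function $\dot y$ tends to $0$; then the limit of $\ddot y$ is $0$, and hence $y \to 0$. In both cases l'H\^opital's rule applies and gives
$$
	\lim\frac{\dot y^2}{y^2} = \lim\frac{\ddot y}{y} = \frac{(N-2)^2}{4}.
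$$
Since $\dot y/y = (N-2)/2 + r^2/4 + ru'/u$ is continuous, $ru'/u$ tends to $0$ or to $-(N-2)$.

Consider the flux $M = -r^{N-1}e^{r^2/4}u'$. From \eqref{ode} and $u \to \infty$ we get
\begin{equation}
	\frac{dM}{dr} = r^{N-1}e^{r^2/4}\left(u^p + \frac{u}{p-1}\right) \sim r^{N-1}u^p.
	\label{flux}
\end{equation}
Suppose that $ru'/u \to 0$. Then $r^{1/p}u$ is increasing for small $r$, so $u = O(r^{-1/p})$ and $M = o(r^{N-2}u) \to 0$. Integrating \eqref{flux} from $0$, we obtain $M = O(r^{N-1})$. Thus $u'$ is bounded near $0$, which is impossible because $u$ is singular.

Therefore $ru'/u \to -(N-2)$, and $\dot v/v \to m-(N-2) \leq 0$. A negative limit would give $v \to \infty$. Hence $m = N-2$, that is, $p = N/(N-2)$. We now have $M \sim (N-2)v$, while \eqref{flux} says that $\dot M \sim r^Nu^p = v^p$. Consequently
$$
	\frac{d}{ds}M^{1-p} = -(p-1)\frac{\dot M}{M^p} \to -\frac{p-1}{(N-2)^p}.
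$$
Integration yields
$$
	v^{1-p} \sim (N-2)^{p-1}M^{1-p} \sim \frac{p-1}{N-2}\,|s| = \frac{2|s|}{(N-2)^2}.
$$
Since $1/(p-1) = (N-2)/2$, this is \eqref{logar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Distinct values of $\alpha$ in Proposition \ref{prp1} give distinct singular positive solutions, so there is a continuum of them. Let $u$ be any singular positive solution. By Lemma \ref{lem1}, $v$ tends to $0$ or to $L$. If $p > N/(N-2)$, Lemma \ref{lem2} excludes the limit $0$, and \eqref{power} follows. If $p = N/(N-2)$, then $L = 0$, so $v \to 0$ and Lemma \ref{lem2} gives \eqref{logar}.
\end{proof}

\section{The Sobolev critical case: Proof of Theorem \ref{thm2}}

From now on $p = (N+2)/(N-2)$, so that
$$
	m = \frac{N-2}{2}, \quad L^{p-1} = m^2, \quad a = \frac{r^2}{2}, \quad y = e^{r^2/8}v.
$$
By \eqref{energy}, the function $F = E - \Phi(L) \geq \dot v^2/2$ satisfies $-r^2F \leq \dot F \leq 0$. Thus $F$ is nonincreasing and $e^{r^2/2}F$ is nondecreasing. It follows that every solution of \eqref{EF} exists and is bounded on $\R$, that $\zeta = \lim_{s \to -\infty}E(s)$ is finite, and that
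\begin{equation}
	0 \leq F(s) \leq \zeta - \Phi(L) \leq e^{r^2/2}F(s) \quad \mbox{for} \ s \in \R.
	\label{twosided}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2} {\rm (i)} and {\rm (ii)}]
(i) Take $v(0) = \alpha > 0$ and $\dot v(0) = 0$. If $\alpha$ is close to $L$, then \eqref{twosided} gives $\zeta < 0$. Since $\Phi(v) \leq E \leq \zeta$, the solution stays in a compact subset of $(0,A_0)$. So $u = r^{-m}v$ is positive and singular, and it satisfies \eqref{strict}.

(ii) Suppose that $\gamma_1 < \gamma_2$. Then $v$ approaches $\gamma_1$ along a sequence of local minimum points tending to $-\infty$, and $\gamma_2$ along such a sequence of local maximum points. Evaluating $E$ at these points, we obtain
\begin{equation}
	\Phi(\gamma_1) = \Phi(\gamma_2) = \zeta.
	\label{level}
\end{equation}
The monotonicity properties of $\Phi$ then give $0 \leq \gamma_1 < L < \gamma_2 \leq A_0$.

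Suppose that $\gamma_1 = \gamma_2 = \gamma$. Then $\dot v^2 \to 2(\zeta - \Phi(\gamma))$ as $s \to -\infty$. This limit is zero because $v$ is bounded, so \eqref{level} holds again. As in Lemma \ref{lem1} we get $\gamma \in \{0,L\}$, and Lemma \ref{lem2} excludes $\gamma = 0$. Hence $\zeta = \Phi(L)$, and \eqref{twosided} gives $F \equiv 0$, that is, $v \equiv L$.
\end{proof}

By (ii) and \eqref{level}, a singular positive solution either satisfies \eqref{strict} and $\zeta < 0$, or has $\gamma_1 = 0$, $\gamma_2 = A_0$ and $\zeta = 0$. Part (iii) is therefore equivalent to the next proposition.

\begin{proposition}
\label{prp2}
A singular positive solution with $\zeta = 0$ exists if and only if $N \geq 7$.
\end{proposition}

\begin{proof}
From the definitions of $E$ and $\Phi$ we have
\begin{equation}
	|v| \leq A_0 \quad \mbox{and} \quad |\dot v| \leq m|v|
	\quad \mbox{wherever} \ E \leq 0.
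	\label{cone}
\end{equation}

\emph{The case $N \leq 6$.} Here $m \leq 2$. Suppose that such a solution exists. Then $\gamma_1 = 0$ and $\gamma_2 = A_0$, so there is a sequence of local minimum points $\sigma \to -\infty$ with $\vep = v(\sigma) \to 0$. Since $E \leq 0$ on $\R$, \eqref{cone} gives $v(s) \leq \vep e^{2|s-\sigma|}$ for all $s$. For small $\vep$, using $\dot v^2 \leq 4v^2$ and the substitution $x = e^{2s}$, we find
$$
	\frac{m^2\vep^2}{4} \leq -E(\sigma)
	= \frac12\int_{-\infty}^{\sigma}e^{2s}\dot v^2\,ds
	\leq \int_0^\infty\min\left\{A_0, \frac{\vep e^{2\sigma}}{x}\right\}^2dx
	= 2A_0\vep e^{2\sigma}.
$$
Hence $\vep \leq 8A_0m^{-2}e^{2\sigma}$, and so $v(s) \leq 8A_0m^{-2}e^{2s}$ for $s \geq \sigma$. Letting $\sigma \to -\infty$, we see that this bound holds on $\R$. This contradicts $\gamma_2 = A_0$.

\emph{The case $N \geq 7$.} Here $m > 2$. Fix $\mu \in (2,m)$, and define $\delta \in (0,L)$ by $\delta^{p-1} = m^2-\mu^2$. For $j = 1, 2, \ldots$, let $v_j$ solve \eqref{EF} with $v_j(-j) = A_0$ and $\dot v_j(-j) = 0$. Define $E_j$ and $y_j$ accordingly. Below, $c$ and $C$ denote positive constants independent of $j$.

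Since $E_j(-j) = 0$, the bounds \eqref{cone} hold for $v_j$ on $[-j,\infty)$. Therefore $v_j > 0$ there, and
\begin{equation}
	0 \leq -E_j(s) = \frac12\int_{-j}^se^{2t}\dot v_j(t)^2\,dt \leq Ce^{2s}
	\quad \mbox{for} \ s \geq -j.
	\label{Ej}
\end{equation}
The data $(v_j(0), \dot v_j(0))$ are bounded. So a subsequence of $v_j$ converges in $C^1_{\rm loc}(\R)$ to a solution $v \geq 0$ of \eqref{EF}, and $v$ has $\zeta = 0$ by \eqref{Ej}. It suffices to prove that
\begin{equation}
	\limsup_{s \to -\infty}v(s) \geq \delta.
	\label{claim}
\end{equation}
Indeed, in that case $u = r^{-m}v$ is unbounded near $0$. By \eqref{cone} it is positive and nonincreasing, and hence it is singular.

If \eqref{claim} fails, then $v < \delta$ on $(-\infty,T]$ for some $T \leq 0$. For large $j$ we have $v_j(T) < \delta < v_j(-j)$. Let $\tau_j$ be the largest point of $(-j,T)$ at which $v_j = \delta$. By the locally uniform convergence, $\tau_j \to -\infty$. We estimate $v_j$ from both sides at the midpoint $\sigma_j = (\tau_j+T)/2$.

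By \eqref{Ej},
$$
	\dot v_j(\tau_j)^2 = 2E_j(\tau_j) - 2\Phi(\delta) \to -2\Phi(\delta) > 0.
$$
Moreover, $|\ddot v_j| \leq C$ on $[-j,0]$ by \eqref{EF} and \eqref{cone}. Thus $\int_{\tau_j}^{\tau_j+1}\dot v_j^2\,ds \geq c$ for large $j$. Since $\sigma_j \geq \tau_j+1$ for large $j$, the identity in \eqref{Ej} gives
\begin{equation}
	m^2v_j(\sigma_j)^2 \geq -2E_j(\sigma_j) \geq ce^{2\tau_j}.
	\label{lower}
\end{equation}

On $[\tau_j,T]$ we have $0 < v_j \leq \delta$. Hence $v_j \leq y_j \leq 2\delta$ there, and $\ddot y_j \geq \mu^2y_j$ by \eqref{Liou}. Comparing $y_j$ with a multiple of $\cosh(\mu(s-\sigma_j))$ by the maximum principle, we obtain
$$
	v_j(\sigma_j) \leq y_j(\sigma_j) \leq \frac{2\delta}{\cosh(\mu(T-\tau_j)/2)} \leq Ce^{\mu\tau_j/2}.
$$
Since $\mu > 2$ and $\tau_j \to -\infty$, this contradicts \eqref{lower}. So \eqref{claim} holds, and the proofs of Proposition \ref{prp2} and Theorem \ref{thm2} are complete.
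\end{proof}

\end{document}
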